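\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcE}{\mathcal{E}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\kl}{kl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Sparse sets and $k$-cuts in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How sparse a set of $\alpha n$ vertices can be found in every triangle-free graph on $n$ vertices? We solve this problem of Erd\H{o}s, Faudree, Rousseau and Schelp asymptotically as $\alpha\to0$: the answer is $(4/27+o(1))\alpha^3n^2$ edges. The lower bound comes from a new family of triangle-free graphs, built from a sparse random set of points on an elliptic quadric. We also study how many edges must be deleted to make a triangle-free graph $k$-colorable. Fox, Himwich and Mani found the order of magnitude $n^2/k^2$. We show that for large $k$ the constant lies between $4/27$ and $1/4$.
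\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a vertex set $S$, we write $e(S)$ for the number of edges inside $S$. The neighborhood and degree of a vertex $v$ are $N(v)$ and $d(v)$. Logarithms are natural.

Every neighborhood in a triangle-free graph is an independent set, so the edges of such a graph cannot be spread perfectly evenly. Two well-known conjectures of Erd\H{o}s \cite{Er} quantify this. They say that a triangle-free graph on $n$ vertices has a set of $\lfloor n/2\rfloor$ vertices spanning at most $n^2/50$ edges, and that it becomes bipartite after the deletion of at most $n^2/25$ edges. Both are open; see \cite{Ra} and \cite{BCL} for recent bounds. Each conjecture is one case of a problem with a parameter, and we study these two problems when the sets are small and the colors are many.

The first is the \emph{local density problem} of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}. For $0<\alpha<1$, let
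\[
\beta(\alpha)=\limsup_{n\to\infty}\ \max_{G}\ \min_{|S|=\lfloor\alpha n\rfloor}\frac{e(S)}{n^2},
\]
where $G$ ranges over the triangle-free graphs on $n$ vertices. They asked for the value of $\beta(\alpha)$. Krivelevich \cite{Kr} showed that the complete bipartite graph is extremal for $\alpha\ge3/5$, and the blow-up of $C_5$ is conjectured to be extremal at $\alpha=1/2$. Brandt \cite{Br} found that the blow-up of the Higman--Sims graph beats both for $\alpha$ a little below $1/2$. For small $\alpha$, unions of neighborhoods give $\beta(\alpha)=O(\alpha^3)$, and Alon's pseudorandom triangle-free graphs \cite{Al} give $\beta(\alpha)=\Omega(\alpha^3)$. As far as we know, the constant had not been determined. Our main result determines it.

\begin{thm}\label{t:local}
As $\alpha\to0$, we have
\[
\beta(\alpha)=\left(\frac4{27}+o(1)\right)\alpha^3 .
\]
\end{thm}

The second problem was studied by Fox, Himwich and Mani \cite{FHM}. Let $h(G,k)$ be the least number of edges whose deletion makes $G$ $k$-colorable, and let $h(n,k,H)$ be its maximum over $H$-free graphs on $n$ vertices. They proved that $h(n,k,K_3)\le n^2/(ek^2)$, and that $h(n,k,K_3)\ge cn^2/k^2$ for large $n$, with an unspecified constant $c>0$. We locate the constant to within a factor $27/16$.

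\begin{thm}\label{t:color}
For every $\eps>0$, every sufficiently large $k$, and every $n$ that is sufficiently large in terms of $k$,
\[
\left(\frac4{27}-\eps\right)\frac{n^2}{k^2}\le h(n,k,K_3)\le\left(\frac14+\eps\right)\frac{n^2}{k^2}.
\]
\end{thm}

By \cite[Theorem 1.6]{FHM}, we have $h(n,k,H)=h(n,k,K_3)+o(n^2)$ whenever $H$ is $3$-colorable and contains a triangle. So the same bounds hold for all such $H$, including the even wheels.

Both lower bounds follow from a single construction.

\begin{thm}\label{t:graph}
Let $\eps>0$, let $q$ be a sufficiently large prime power, and let $n$ be sufficiently large in terms of $q$. There is a triangle-free graph on $n$ vertices in which every vertex set $S$ satisfies
\[
e(S)\ge\frac{n^2}{q^3}\left(\frac{q|S|}{n}-1-\eps\right).
\]
\end{thm}

To interpret this bound, picture a triangle-free graph of density $1/q$. One neighborhood together with part of a second one gives a set of size $mn/q$, for any $1\le m\le2$, which typically spans $(m-1)n^2/q^3$ edges. Theorem \ref{t:graph} provides graphs in which no set does noticeably better. The constant $4/27$ is the maximum of $(m-1)/m^3$, attained at $m=3/2$.

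The closest earlier construction is due to Conlon \cite{Co}. He starts from the collinearity graph of a generalized quadrangle and destroys its triangles by replacing the clique on each line with a random bipartite graph. This discards half of the edges, which is too much for a sharp result. We instead use a quadrangle of order $(q,q^2)$ and keep so few points that almost no edge lies in a triangle. Random sampling from algebraic graphs is familiar from Ramsey theory; see \cite{MuV,MaV}.

The smallest eigenvalue of the quadrangle only yields the constant $1/8$. To reach $4/27$, we show that any set which is sparser than Theorem \ref{t:graph} allows would have to contain half of a neighborhood, and we then analyze such sets directly. The first step uses the vanishing of a Krein parameter, a property of these quadrangles exploited by Cameron, Goethals and Seidel \cite{CGS}.

\medskip
\noindent{\bf Organization.} Section \ref{s:upper} proves the upper bounds in Theorems \ref{t:local} and \ref{t:color}. Section \ref{s:quad} establishes an inequality for the edge distribution of the quadrangle. In Section \ref{s:lower} we transfer this inequality to a triangle-free graph, which proves Theorem \ref{t:graph} and the two lower bounds. Section \ref{s:conclude} discusses what remains open.

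\section{Upper Bounds from Neighborhoods}\label{s:upper}

\subsection{Finding one sparse set}

Enlarging an independent set by vertices with few neighbors in it is a standard approach to the local density problem; see \cite{EFRS,Kr}. We do this greedily, stop at a suitable moment, and finish with part of a single neighborhood.

\begin{prop}\label{p:greedy}
Let $G$ be a triangle-free graph on $n$ vertices, and let $1\le s<n$ be an integer. Then $G$ has a set $S$ of $s$ vertices with
\[
e(S)\le\frac{4(s+1)^3}{27(n-s)}.
\]
\end{prop}

\begin{proof}
Let $a$ be the independence number of $G$. Every degree is at most $a$, and we may assume that $a<s$. For a vertex set $X$ and a vertex $y\notin X$, let $w_X(y)$ be the number of neighbors of $y$ in $X$. Put
\[
c(X)=\min_{y\notin X}w_X(y),\qquad t(x)=\frac{x(s-x)}{n-x}.
\]
Start with an independent set $X$ of size $a$. As long as $c(X)<t(|X|)$, add to $X$ a vertex attaining the minimum $c(X)$. Since $t(s)=0$, the process stops at a set $X$ of some size $x\le s$. Both $t(x-1)$ and $t(x)$ are at most
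\[
u=\frac{x(s+1-x)}{n-s}.
\]
The quantity $c(X)$ never decreases during the process. Hence each added vertex brought at most as many edges as the last one, which brought fewer than $t(x-1)$. It follows that $e(X)\le(x-a)u$.

If $x=s$, take $S=X$. Otherwise, let $\theta=t(x)>0$ and define $f(y)=\theta/w_X(y)$ for $y\notin X$. The stopping rule gives $f\le1$. Moreover,
\[
\sum_{v\in X}\ \sum_{y\in N(v)\setminus X}f(y)=\theta(n-x)=x(s-x).
\]
So for some $v\in X$ the inner sum is at least $s-x$. In particular, $|N(v)\setminus X|\ge s-x$. Let $T$ consist of the $s-x$ vertices of $N(v)\setminus X$ with the smallest values of $w_X$. Then
\[
\sum_{y\in T}w_X(y)\le\sum_{y\in N(v)\setminus X}f(y)w_X(y)\le\theta d(v)\le ua .
\]
The set $T$ is independent, so $S=X\cup T$ spans at most $(x-a)u+au$ edges.

In both cases $e(S)\le xu=x^2(s+1-x)/(n-s)$. This expression is largest at $x=2(s+1)/3$, which gives the stated bound.
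\end{proof}

Letting $n\to\infty$, we obtain $\beta(\alpha)\le\frac{4\alpha^3}{27(1-\alpha)}$. This is the upper bound in Theorem \ref{t:local}.

\subsection{Packing neighborhoods into color classes}

The argument in \cite{FHM} assigns one random neighborhood to each color. We assign many neighborhoods to each color. Neighborhoods chosen later contribute fewer new vertices, and we balance the classes by means of a random partition of the unit interval.

Break a stick of length $1$ at a uniformly random point, set the left piece aside, and repeat with the remainder. Let $x_1,x_2,\dots$ be the lengths of the pieces. They form a Poisson--Dirichlet partition with parameter $1$. We use the standard formulas (see \cite{ABT})
\begin{equation}\label{e:pd}
\EE\sum_iF(x_i)=\int_0^1F(x)\frac{dx}x,\qquad
\EE\sum_{i\ne j}F(x_i,x_j)=\iint_{\substack{x,y>0\\x+y<1}}F(x,y)\frac{dx\,dy}{xy},
\end{equation}
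valid for nonnegative measurable $F$. For real $a,b>0$, write $\binom{a+b}{a}=\frac{\Gamma(a+b+1)}{\Gamma(a+1)\Gamma(b+1)}$.

\begin{lemma}\label{l:gamma}
For all $a,b>0$, we have $\binom{a+b}{a}^{-1}\le\frac14\left(\frac1a+\frac1b\right)$.
\end{lemma}

\begin{proof}
Let $z=2ab/(a+b)$. We need to show that $\binom{a+b}{a}\ge2z$. The product formula for the gamma function gives
\[
\binom{a+b}{a}=\prod_{j\ge1}\left(1+\frac{ab}{j(j+a+b)}\right)=\prod_{j\ge1}\left(1+\frac z{2j}\cdot\frac{a+b}{j+a+b}\right).
\]
As $a+b\ge2z$, this is at least $F(z):=\binom{2z}{z}$. The function $F(z)=\frac2\pi\int_0^{\pi/2}(2\cos t)^{2z}\,dt$ is convex. Also $F(1)=2$ and $F'(1)=4(\psi(3)-\psi(2))=2$, where $\psi=\Gamma'/\Gamma$. Thus $F(z)\ge2z$.
\end{proof}

\begin{lemma}\label{l:pack}
Let $\eps>0$ and let $k$ be sufficiently large. If $s>0$ and $G$ is a triangle-free graph with at most $ks$ vertices and maximum degree at most $2s$, then $h(G,k)\le(1/4+\eps)s^2$.
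\end{lemma}

\begin{proof}
Fix $\delta>0$ with $2\delta^{1/4}<\eps/2$. Break $k$ sticks independently, one for each color, and keep only the pieces longer than $\delta$. Each stick yields at most $1/\delta$ of them. Let $M(x)$ be the total number of pieces longer than $x$. By \eqref{e:pd} and the law of large numbers, we can fix an outcome in which all lengths are distinct and, as $k\to\infty$,
\begin{align}
M(x)&=k\log(1/x)+o(k)&&\text{for }\delta\le x\le1,\label{e:one}\\
\frac1k\sum x^ay^b&\le\iint_{\substack{x,y>0\\x+y<1}}x^{a-1}y^{b-1}\,dx\,dy+o(1)=\frac1{ab}\binom{a+b}{a}^{-1}+o(1)&&\text{for }\tfrac14\le a,b\le2.\label{e:two}
\end{align}
The sum in \eqref{e:two} runs over ordered pairs of distinct kept pieces from the same stick, with lengths $x$ and $y$. The errors are uniform, by monotonicity in \eqref{e:one} and by equicontinuity in \eqref{e:two}.

Give each kept piece a random \emph{center}, independently of the other pieces. Each vertex of $G$ is chosen with probability $1/(ks)$, and with the remaining probability the piece has no center. A vertex $u$ with $d(u)\ge s/4$ takes the color of the longest piece whose center is adjacent to $u$. If there is no such piece, or if $d(u)<s/4$, then $u$ takes an independent uniformly random color.

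Consider an edge $uv$, and put $a=d(u)/s$ and $b=d(v)/s$. We claim that
\begin{equation}\label{e:edge}
\PP(uv\text{ is monochromatic})\le\frac1k\left(\frac1{4a}+\frac1{4b}+\eps\right).
\end{equation}
If $a<1/4$ or $b<1/4$, the probability is $1/k$ and the claim holds. Suppose that $a,b\ge1/4$. By \eqref{e:one}, the vertex $u$ is adjacent to no center with probability $(1-a/k)^{M(\delta)}\le\delta^{1/4}+o(1)$, and the same bound holds for $v$. These events contribute at most $(2\delta^{1/4}+o(1))/k$ to \eqref{e:edge}.

No center is adjacent to both $u$ and $v$, so they never use the same piece. A center misses both of them with probability $1-(a+b)/k\le(1-a/k)(1-b/k)$. Hence, for two given pieces of lengths $x$ and $y$, the probability that $u$ uses the first and $v$ uses the second is at most
\[
\frac{ab}{k^2}\left(1-\frac ak\right)^{M(x)-1}\left(1-\frac bk\right)^{M(y)-1}=(1+o(1))\frac{ab}{k^2}x^ay^b .
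\]
Summing with \eqref{e:two} and applying Lemma \ref{l:gamma} proves \eqref{e:edge}.

The graph has at most $ks^2$ edges, and $\sum_{uv\in E(G)}(1/d(u)+1/d(v))\le ks$. By \eqref{e:edge}, the expected number of monochromatic edges is at most $(1/4+\eps)s^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:color}]
Let $s=n/k$. While there is an independent set of size at least $2s$, remove it and give it a color of its own. This happens $j\le k/2$ times. The remaining graph has at most $(k-j)s$ vertices and maximum degree less than $2s$. Apply Lemma \ref{l:pack} to it with the $k-j\ge k/2$ unused colors.
\end{proof}

\section{Edge Distribution in a Generalized Quadrangle}\label{s:quad}

For every prime power $q$, the points and lines of an elliptic quadric in $PG(5,q)$ form a generalized quadrangle of order $(q,q^2)$; see \cite{PT}. Its point set $V$ has size $(q+1)(q^3+1)$, and it has the following properties.
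\begin{itemize}
\item Each line has $q+1$ points, each point is on $q^2+1$ lines, and two points lie on at most one common line.
\item A point outside a line is collinear with exactly one point of that line.
\end{itemize}
In the \emph{collinearity graph}, two distinct points are adjacent if they lie on a common line. Every triangle of this graph is contained in a line. Each point has $q^3+q$ neighbors and $q^4$ other non-neighbors. Two adjacent points have $q-1$ common neighbors, and two non-adjacent points have $q^2+1$. Consequently the adjacency matrix $A$ has eigenvalues $q^3+q$ (on the constant functions), $q-1$, and $-(q^2+1)$.

Let $\Pi$ be the orthogonal projection onto the eigenspace of $-(q^2+1)$, and let $J$ be the all-ones matrix. Checking on each eigenspace, we find that
\begin{equation}\label{e:A}
A=(q-1)I+\frac1{q+1}J-q(q+1)\Pi .
\end{equation}

We rescale so that a neighborhood has mass close to $1$. Put $L=q(q+1)^2$ and $\eta=\frac{q-1}{q(q+1)}$. For $f,g:V\to\mathbb R$, define
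\[
\langle f,g\rangle=\frac1L\sum_{x\in V}f(x)g(x),\qquad\|f\|^2=\langle f,f\rangle,\qquad m(f)=\langle f,1\rangle,\qquad\mcE(f,g)=\frac{\langle Af,g\rangle}{q(q+1)}.
\]
Then \eqref{e:A} becomes
\begin{equation}\label{e:E}
\frac{Af}{q(q+1)}=m(f)+\eta f-\Pi f,\qquad\text{and so}\qquad\mcE(f,g)=m(f)m(g)+\eta\langle f,g\rangle-\langle\Pi f,g\rangle .
\end{equation}

The next lemma is the well-known vanishing of a Krein parameter for these quadrangles \cite{CGS}. We include the short proof.

\begin{lemma}\label{l:krein}
If $\Pi g=g$, then $\sum_{x\in V}g(x)^3=0$.
\end{lemma}

\begin{proof}
By \eqref{e:A}, the $(x,y)$ entry of $\frac{(q+1)^2}q\Pi$ equals $1$, $-1/q$ or $1/q^2$ according as $x$ and $y$ are equal, adjacent or neither. The cubes of the entries in any row sum to
\[
1-\frac{q^3+q}{q^3}+\frac{q^4}{q^6}=0 .
\]
Let $u_x$ be the columns of $\Pi$. Their dot products are the entries of $\Pi$, so the tensor $\sum_xu_x^{\otimes3}$ has squared norm $\sum_{x,y}\Pi_{xy}^3=0$. Pair this tensor with $g^{\otimes3}$ and use $u_x\cdot g=g(x)$.
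\end{proof}

We now prove the inequality behind Theorem \ref{t:graph}.

\begin{lemma}\label{l:key}
Every $f:V\to[0,1]$ satisfies
\[
\mcE(f,f)\ge2\bigl(m(f)-1\bigr)-O(q^{-1/2}),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Write $m=m(f)$, $g=\Pi f$ and $\gamma=\|g\|^2=\langle f,g\rangle$. Then $\gamma\le\|f\|^2\le m$, and \eqref{e:E} gives
\begin{equation}\label{e:spec}
\mcE(f,f)\ge m^2-\gamma\ge m^2-m .
\end{equation}
Since also $\mcE(f,f)\ge0$, we may assume that $1<m<2$ and $\gamma>m^2-2m+2$. These assumptions imply
\begin{equation}\label{e:gamma}
\gamma>1,\qquad m-\gamma<(m-1)(2-m)\le\frac14,\qquad\left(\frac\gamma m\right)^2>(2\sqrt2-2)^2>\frac23 .
\end{equation}

We first show that $f$ has mass greater than $1/2$ on some neighborhood. Suppose not, so that $Af\le L/2$ everywhere. By \eqref{e:E}, we then have $g\ge-(q+1)/2$ everywhere. Write $g=g_+-g_-$ for the decomposition into positive and negative parts. By Lemma \ref{l:krein}, we may define
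\[
\tau=m(g_+^3)=m(g_-^3).
\]
Since $\gamma\le\langle f,g_+\rangle$ and $0\le f\le1$, H\"older's inequality gives $\gamma^2\le m\|g_+\|^2$ and $\gamma^3\le m^2\tau$. Together with \eqref{e:gamma}, this yields
\begin{equation}\label{e:tau}
\|g_-\|^2\le\gamma-\frac{\gamma^2}m\le\frac14,\qquad\tau>\frac23\gamma>\frac23 .
\end{equation}

Let $\phi=g_-^2$. This function is nonnegative, so $\mcE(\phi,\phi)\ge0$. By \eqref{e:E},
\[
\|\Pi\phi\|^2\le m(\phi)^2+\eta\|\phi\|^2\le\frac1{16}+\eta\cdot\frac{q+1}2\cdot\tau\le\frac1{16}+\frac\tau2 .
\]
On the other hand, $\tau=-\langle\phi,g\rangle=-\langle\Pi\phi,g\rangle$, so $\tau^2\le\gamma\|\Pi\phi\|^2$. Therefore
\[
\frac\tau\gamma\le\frac1{16\tau}+\frac12<\frac3{32}+\frac12<\frac23,
\]
which contradicts \eqref{e:tau}.

We can thus fix a point $v$ such that, with $\chi$ the indicator function of $N(v)$, the function $f_1=f\chi$ has mass $\theta>1/2$. Note that $\theta\le m(\chi)\le1$ and $m(\chi)=1-O(1/q)$. Let $f_2=f-f_1$ and $m_2=m-\theta$.

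We estimate $\mcE(f_1,f_2)$ by comparing $f_1$ with $\theta\chi$. The difference $z=f_1-\theta\chi$ is supported on $N(v)$, is bounded by $1$ in absolute value, and has $m(z)=O(1/q)$. The set $N(v)$ induces a $(q-1)$-regular graph, so $\mcE(z,z)=O(1/q)$. It now follows from \eqref{e:E} that $\|\Pi z\|^2=O(1/q)$, and then that $\mcE(z,f_2)=O(q^{-1/2})$. Every point outside $N(v)$ has at least $q^2+1$ neighbors in $N(v)$, so $\mcE(\chi,f_2)\ge m_2-O(1/q)$. Hence
\[
\mcE(f,f)\ge2\mcE(f_1,f_2)+\mcE(f_2,f_2)\ge2\theta m_2+\mcE(f_2,f_2)-O(q^{-1/2}).
\]

If $m_2\le1$, then $\theta m_2\ge\theta+m_2-1=m-1$, and we are done. If $m_2>1$, we apply \eqref{e:spec} to $f_2$ and finish by noting that
\[
2\theta m_2+m_2^2-m_2-2(m-1)=(m_2-1)(2\theta+m_2-2)\ge0 .\qedhere
\]
\end{proof}

\section{From the Quadrangle to a Triangle-Free Graph}\label{s:lower}

Let $W\subseteq V$ contain each point independently with probability $\rho=q^{-19/10}$. In this section, asymptotic notation refers to $q\to\infty$. Put
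\[
D=\rho^2q(q+1)L=(1+o(1))q^{6/5},
\]
and note that $\rho L=(1+o(1))q^{11/10}$.

\subsection{Passing to a random subset}

We first show that $W$ inherits Lemma \ref{l:key}. The proof conditions on a few elements of a hypothetical sparse set until two further elements are almost independent. This entropy technique has been used, for example, by Raghavendra and Tan \cite{RT} and by Kozma and Samotij \cite{KS}. In this subsection, $e(S)$ counts edges of the collinearity graph.

\begin{lemma}\label{l:sample}
Fix $\delta>0$. For large $q$, with probability at least $3/4$, every $S\subseteq W$ with $\rho L\le|S|\le3\rho L$ satisfies
\begin{equation}\label{e:sample}
e(S)\ge\left(\frac{|S|}{\rho L}-1-\delta\right)D .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that this fails for arbitrarily large $q$. Then there is a size $s$ in the given range such that the event $B$ that some $s$-element subset of $W$ violates \eqref{e:sample} has probability at least $q^{-2}$. Condition on $B$ for the rest of the proof. Let $S$ be a violating $s$-element set, chosen as a function of $W$, and let $x_1,\dots,x_s$ be a uniformly random ordering of $S$. Put $m=s/(\rho L)$ and $K=\lceil q^{21/20}\rceil$, so that $K\log q=o(s)$.

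The conditional entropies $\eta_j=\Ent(x_{j+1}\mid x_1,\dots,x_j)$ lie in $[0,5\log q]$. So there is a $j<K$ with $\eta_j-\eta_{j+1}\le5(\log q)/K$. Let $Z=(x_1,\dots,x_j)$. By exchangeability, the conditional mutual information satisfies
\begin{equation}\label{e:mi}
I(x_{j+1};x_{j+2}\mid Z)=\eta_j-\eta_{j+1}=o(1/q).
\end{equation}
For $x\in V$, define
\[
p_Z(x)=\PP\bigl(x\in\{x_{j+1},\dots,x_s\}\mid Z\bigr),\qquad f_Z(x)=\min\{p_Z(x)/\rho,\,1\}.
\]
Given $Z$, each of $x_{j+1}$ and $x_{j+2}$ has distribution $p_Z/(s-j)$. We will show that $f_Z$ has too much mass and too few edges to satisfy Lemma \ref{l:key}.

We begin with the mass. Consider the relative entropy of the law of $W$ given $Z$ with respect to the original product law. Its expectation is
\[
\log(1/\PP(B))+I(W;Z)\le2\log q+5K\log q=o(s).
\]
Because the reference law is a product, this relative entropy is at least $\sum_x\kl(\PP(x\in W\mid Z),\rho)$, where $\kl$ is the relative entropy between two Bernoulli laws. We have $\kl(p,\rho)\ge(p-\rho)_+^2/(2p)$, and the right side is nondecreasing in $p$. Since $\PP(x\in W\mid Z)\ge p_Z(x)$, it follows that
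\[
\EE\sum_{x:\,p_Z(x)>\rho}\frac{(p_Z(x)-\rho)^2}{p_Z(x)}=o(s).
\]
As $\sum_xp_Z(x)=s-j$, the Cauchy--Schwarz inequality gives $\EE\sum_x(p_Z(x)-\rho)_+=o(s)$. Therefore
\begin{equation}\label{e:mass}
\EE\,m(f_Z)=\frac{s-o(s)}{\rho L}=m-o(1).
\end{equation}

We turn to the edges. Let $P_1$ be the probability that $x_{j+1}$ and $x_{j+2}$ are adjacent. Let $P_2$ be the same probability when the two points are sampled independently given $Z$. Since $S$ violates \eqref{e:sample} and $s^2/D=\Theta(q)$, we have
\[
P_1=\frac{2\,\EE\,e(S)}{s(s-1)}\le\frac{2(m-1-\delta)D}{s(s-1)}=O(1/q).
\]
Squared Hellinger distance is at most relative entropy, so \eqref{e:mi} gives $(\sqrt{P_1}-\sqrt{P_2})^2=o(1/q)$. Thus $P_2\le P_1+o(1/q)$. Using $f_Z\le p_Z/\rho$, we obtain
\[
\EE\,\mcE(f_Z,f_Z)\le\frac{s^2P_2}D\le2(m-1-\delta)+o(1).
\]
But Lemma \ref{l:key} and \eqref{e:mass} show that this expectation is at least $2(m-1)-o(1)$, a contradiction.
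\end{proof}

\subsection{Removing the triangles}

Fix a linear order on $V$. Define a graph $G_W$ on $W$ as follows: on each line that meets $W$, join the first point of $W$ to the other points of $W$ on that line. Every triangle of the collinearity graph lies in a line, and each line now carries a star. So $G_W$ is triangle-free.

Call a pair $(y,x)$ of collinear points of $V$ with $y<x$ \emph{blocked} if their line contains a point of $W$ that precedes $y$. The edges lost in passing to $G_W$ are exactly the blocked pairs inside $W$. We must check that they do not concentrate on any small set.

\begin{lemma}\label{l:delete}
With probability $1-o(1)$, every $S\subseteq W$ with $|S|\le q^{6/5}$ contains $O(|S|\log q)$ blocked pairs.
\end{lemma}

\begin{proof}
For $R\subseteq V$, let $X(R)$ be the set of points $x$ for which there are $y,y'\in R$, on different lines through $x$, such that $(y,x)$ and $(y',x)$ are both blocked. Such points $y,y'$ are not collinear. We claim that the following hold with probability $1-o(1)$.
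\begin{enumerate}
\item[(i)] Every line contains at most five points of $W$.
\item[(ii)] For any two non-collinear points $y,y'$, at most $q^{1/4}$ points $x$ have both $(y,x)$ and $(y',x)$ blocked.
\item[(iii)] Every $R\subseteq V$ with $|R|\le q^{6/5}$ satisfies $|X(R)\cap W|\le10|R|$.
\end{enumerate}

There are $O(q^5)$ lines, and each violates (i) with probability at most $((q+1)\rho)^6=O(q^{-27/5})$. This proves (i).

For (ii), let $x$ range over the $q^2+1$ common neighbors of $y$ and $y'$. The point $x$ is the only point of the line $xy$ collinear with $y'$, and the only point of $xy'$ collinear with $y$. Hence the sets $(xy\cup xy')\setminus\{y,y'\}$ are pairwise disjoint, and the events that both pairs are blocked are independent for different $x$. Each has probability at most $(q\rho)^2$, so the expected number that occur is at most $2q^{1/5}$. At least $q^{1/4}$ of them occur with probability at most $(2eq^{-1/20})^{q^{1/4}}$. A union bound over $y,y'$ proves (ii).

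For (iii), fix $R$ of size $u$ with $1\le u\le q^{6/5}$, and reveal the points of $V$ in order. Whether $x\in X(R)$ is decided before we reveal whether $x\in W$. So the number of points of $W$ among the first $\lfloor u^2q^{1/4}\rfloor$ members of $X(R)$ is dominated by a binomial variable with mean at most
\[
\rho u^2q^{1/4}\le uq^{-9/20}.
\]
This number exceeds $10u$ with probability at most $q^{-9u/2}$. There are at most $(2q^4)^u$ choices of $R$, so a union bound over $u$ and $R$ applies. When (ii) holds, $X(R)$ has at most $u^2q^{1/4}$ members in total, and (iii) follows.

Now assume (i)--(iii), and let $S$ be as in the statement. For $x\in S$, let $b(x)$ count the lines through $x$ that contain some $y\in S$ with $(y,x)$ blocked. By (i), the set $S$ contains at most $5\sum_{x\in S}b(x)$ blocked pairs.

For an integer $i\ge4$, form $R$ by keeping each point of $S$ independently with probability $4/i$. A point $x$ with $b(x)\ge i$ lies in $X(R)$ with probability at least $1-5e^{-3}>1/2$. Taking expectations in (iii), we see that at most $80|S|/i$ points of $S$ have $b(x)\ge i$. This bound is trivial for $i<4$. Summing over $1\le i\le|S|$ gives $\sum_{x\in S}b(x)=O(|S|\log q)$.
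\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem \ref{t:graph}]
We may assume that $\eps<1$. Let $\delta=\eps/10$. For large $q$, we can fix $W$ that satisfies the conclusions of Lemmas \ref{l:sample} and \ref{l:delete} and has size $N=(1+o(1))\rho q^4$. Then
\[
\rho L=(1+o(1))\frac Nq,\qquad D=(1+o(1))\frac{N^2}{q^3}.
\]
From now on, edges are counted in $G_W$.

Let $S\subseteq W$ have size $mN/q$. If $m\le2$, then $S$ contains $O(q^{11/10}\log q)=o(D)$ blocked pairs. By \eqref{e:sample},
\[
e(S)\ge(m-1-2\delta)\frac{N^2}{q^3};
\]
this is trivial when $|S|<\rho L$. If $m>2$, we average over the subsets of $S$ of size $\lfloor2N/q\rfloor$ and obtain
\[
e(S)\ge(1-3\delta)\frac{m^2}4\cdot\frac{N^2}{q^3}\ge\left(m-\frac1{1-3\delta}\right)\frac{N^2}{q^3}.
\]
In both cases,
\begin{equation}\label{e:finite}
e(S)\ge\frac N{q^2}\left(|S|-\left(1+\frac\eps2\right)\frac Nq\right).
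\end{equation}

For large $n$, replace each vertex of $G_W$ by an independent set of size $t=\lfloor n/N\rfloor$, replace each edge by a complete bipartite graph, and add $n-tN$ isolated vertices. The resulting graph is triangle-free. Given a vertex set $S$ in it, form a random set $S'\subseteq W$ by including each vertex independently, with probability equal to the fraction of its class that lies in $S$. Then $\EE\,e(S')=e(S)/t^2$ and $\EE|S'|\ge(|S|-N)/t$. Taking expectations in \eqref{e:finite} gives
\[
e(S)\ge\frac n{q^2}\left(|S|-\left(1+\frac\eps2\right)\frac nq\right)-O(Nn).
\]
When $n$ is large in terms of $q$, the last term is smaller than $\eps n^2/(2q^3)$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{t:local} and \ref{t:color}]
Fix $\eps>0$. By the prime number theorem, as $\alpha\to0$ there is a prime $q=(3/2+o(1))/\alpha$. In the graph from Theorem \ref{t:graph}, every set of $\lfloor\alpha n\rfloor$ vertices spans at least
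\[
\left(\frac12-\eps-o(1)\right)\left(\frac{2\alpha}3\right)^3n^2\ge\left(\frac4{27}-\eps\right)\alpha^3n^2
\]
edges. This completes the proof of Theorem \ref{t:local}.

For Theorem \ref{t:color}, choose a prime $q=(3/2+o(1))k$. Summing the inequality of Theorem \ref{t:graph} over the classes of any $k$-coloring, we find at least
\[
\frac{n^2}{q^3}\bigl(q-(1+\eps)k\bigr)\ge\left(\frac4{27}-\eps\right)\frac{n^2}{k^2}
\]
monochromatic edges.
\end{proof}

\section{Concluding Remarks}\label{s:conclude}

Theorem \ref{t:local} is asymptotically sharp, but we have not closed the gap in Theorem \ref{t:color}. The two constants there reflect different behavior of neighborhoods. In a generalized quadrangle, the neighborhoods of the points of a line partition the points off that line. A coloring of our graphs can therefore use neighborhoods without any waste, and one should not expect these graphs to give more than $4/27$. The proof of Lemma \ref{l:pack} instead allows for neighborhoods that overlap like random sets. We do not know whether a triangle-free graph can have an edge distribution as even as in Theorem \ref{t:graph} and also have neighborhoods that pack this badly.

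\begin{q}
Is $\displaystyle\limsup_{n\to\infty}h(n,k,K_3)/n^2=(4/27+o(1))/k^2$ as $k\to\infty$?
\end{q}

Our results concern triangles only. They do not settle the conjectures in \cite{FHM} on the order of $h(n,k,H)$ for larger cliques and odd wheels. The recent constructions of Brada\v{c} \cite{Bra} and of Han, Ihringer and Van Maldeghem \cite{HIV} are closely related to the clique problem. It would be interesting to know whether some finite geometry also gives an asymptotically sharp constant for the local density of $K_4$-free graphs.

\end{document}
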